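\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\restrict}{\upharpoonright}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\acc}{acc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem12}{Theorem 1.2}
\newtheorem*{theorem13}{Theorem 1.3}
\newtheorem*{theorem15}{Theorem 1.5}
\newtheorem*{theorem16}{Theorem 1.6}
\newtheorem*{theorem17}{Theorem 1.7}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Splitting theorems at weakly inaccessible cardinals]{Splitting theorems for ideals on weakly inaccessible cardinals}
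\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solovay proved that every stationary subset of a regular uncountable cardinal $\kappa$ splits into $\kappa$ many stationary sets. We prove analogues of this theorem for other ideals on a weakly inaccessible cardinal $\kappa$. If a sequence of functions that is coherent modulo finite sets is nontrivial on $X\subseteq\kappa$, then it is nontrivial on each of $\kappa$ many disjoint subsets of $X$. As an application we answer a question of Po\'or and Zhang: if an automorphism of $P(\kappa)/\fin$ is trivial on all sets of size less than $\kappa$, then the sets on which it is trivial never form a prime ideal. We also show that if $\kappa^{<\kappa}=\kappa$, then every weakly $\Pi^1_n$-indescribable subset of $\kappa$ splits into $\kappa$ many such sets. This answers a question of Cody under that hypothesis, though not in general. Finally, we prove that the subtle ideal is nowhere $\kappa$-dense.
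\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

Let $I$ be a $\kappa$-complete ideal on a regular uncountable cardinal $\kappa$. Recall that $I$ is \emph{nowhere $\kappa$-saturated} if and only if every $I$-positive set can be partitioned into $\kappa$ many $I$-positive sets. By Ulam's theorem this is automatic when $\kappa$ is a successor cardinal, and Solovay \cite{Solovay} proved it for the nonstationary ideal $\NS_\kappa$ on every regular $\kappa>\omega$. When $\kappa$ is weakly compact, a $\kappa$-saturated ideal has a prime restriction, and one can use this to extend Solovay's theorem to the usual large cardinal ideals (see \cite[Section 3.4]{Cody}). That argument is not available at other weakly inaccessible cardinals, which may carry $\kappa$-saturated ideals with no prime restriction \cite{Solovay,Kunen}. In this article we study three kinds of ideals on such cardinals.

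The first kind arises from coherent sequences. For functions $f$ and $g$ with the same domain, we write $f=^*g$ when they differ at only finitely many points.

\begin{definition}\label{definition_coherent}
A sequence $\vec e=\langle e_\alpha:\alpha<\kappa\rangle$ of functions $e_\alpha:\alpha\to\kappa$ is \emph{coherent} if and only if $e_\beta\restrict\alpha=^*e_\alpha$ whenever $\alpha<\beta<\kappa$. A function $f:X\to\kappa$ \emph{trivializes $\vec e$ on $X\subseteq\kappa$} if and only if
\[f\restrict(X\cap\alpha)=^*e_\alpha\restrict(X\cap\alpha)\quad\text{for all }\alpha<\kappa.\]
We let $\Triv(\vec e)$ be the collection of all $X\subseteq\kappa$ on which some function trivializes $\vec e$.
\end{definition}

\begin{theorem}\label{theorem_coherent}
Suppose $\kappa$ is weakly inaccessible, $\vec e$ is coherent and $\kappa\notin\Triv(\vec e)$. Then $\Triv(\vec e)$ is a $\kappa$-complete, nowhere $\kappa$-saturated ideal.
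\end{theorem}

We use Theorem \ref{theorem_coherent} to answer a question of Po\'or and Zhang \cite{PoorZhang}. An automorphism $\Phi$ of $P(\kappa)/\fin$ is \emph{trivial on $X\subseteq\kappa$} if there is a function $f:X\to\kappa$ such that $\Phi([Y])=[f[Y]]$ for all $Y\subseteq X$. Following Veli\v{c}kovi\'c \cite{Velickovic}, one considers the ideal
\[T(\Phi)=\{X\subseteq\kappa:\Phi\text{ is trivial on }X\}.\]
Veli\v{c}kovi\'c showed that for $\kappa=\omega$ it is consistent that $T(\Phi)$ is a nonprincipal prime ideal. Shelah and Stepr\=ans \cite{ShelahSteprans} proved that below the first inaccessible cardinal every automorphism is trivial outside a set of size $2^{\aleph_0}$. In contrast, Po\'or and Zhang showed that $T(\Phi)=[\kappa]^{<\kappa}$ is consistent for an inaccessible $\kappa$. They asked \cite[Question 5.1]{PoorZhang} whether, for $\kappa$ inaccessible, it is consistent that $T(\Phi)$ is a prime ideal containing $[\kappa]^{<\kappa}$. In Section \ref{section_application} we show that the answer is no.

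\begin{theorem}\label{theorem_answer}
Suppose $\kappa$ is weakly inaccessible and $\Phi$ is an automorphism of $P(\kappa)/\fin$ with $[\kappa]^{<\kappa}\subseteq T(\Phi)$. Every set on which $\Phi$ is nontrivial can be partitioned into $\kappa$ many sets on each of which $\Phi$ is nontrivial. In particular, $T(\Phi)$ is not a prime ideal.
\end{theorem}

The second kind of ideal was introduced by L\'evy \cite{Levy}. By a \emph{structure on} an ordinal $\alpha$ we mean a structure $\fA=(\alpha,\in,R_1,\ldots,R_k)$ where the $R_i$ are finitary relations on $\alpha$. For $\beta<\alpha$ we write $\fA\restrict\beta$ for the induced structure on $\beta$.

\begin{definition}\label{definition_indescribable}
Suppose $1\leq n<\omega$. A set $S\subseteq\kappa$ is \emph{weakly $\Pi^1_n$-indescribable} if and only if for every structure $\fA$ on $\kappa$ and every $\Pi^1_n$ sentence $\varphi$ true in $\fA$, there is a nonzero $\alpha\in S$ with $\fA\restrict\alpha\models\varphi$. We let $I_n(\kappa)$ be the collection of subsets of $\kappa$ that are not weakly $\Pi^1_n$-indescribable.
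\end{definition}

A weakly $\Pi^1_n$-indescribable cardinal need not be a strong limit. Cody \cite[Section 7]{Cody} asked whether $I_n(\kappa)$ is nowhere $\kappa$-saturated when $\kappa$ is weakly $\Pi^1_n$-indescribable but not inaccessible. In Section \ref{section_indescribable} we prove the following two theorems.

\begin{theorem}\label{theorem_indescribable}
Suppose $1\leq n<\omega$, $\kappa$ is weakly $\Pi^1_n$-indescribable and $\kappa^{<\kappa}=\kappa$. Then $I_n(\kappa)$ is nowhere $\kappa$-saturated.
\end{theorem}

\begin{theorem}\label{theorem_mu}
Suppose $\kappa$ is weakly $\Pi^1_1$-indescribable. For every infinite cardinal $\mu<\kappa$, every weakly $\Pi^1_1$-indescribable subset of $\kappa$ can be partitioned into $\mu$ many such sets.
\end{theorem}

Theorem \ref{theorem_indescribable} applies, for example, with $n=1$ and $\kappa=2^{\aleph_0}$ when the continuum is real-valued measurable, by results of Kunen and Prikry (see \cite{Fremlin}). One cannot replace ``$\kappa$-saturated'' by ``$\kappa^+$-saturated'' in its conclusion, since Hellsten \cite{Hellsten}, building on work of Jech and Woodin \cite{JechWoodin}, showed that the weakly compact ideal can be $\kappa^+$-saturated. Let us emphasize that these two theorems fall short of a complete answer to Cody's question: we leave it open when $2^{<\kappa}>\kappa$.

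The third ideal is Baumgartner's subtle ideal \cite{Baumgartner}. A subtle cardinal need not be weakly compact, and we do not know whether this ideal is nowhere $\kappa$-saturated (see also \cite[Section 7]{Cody}). The standard example of a $\kappa$-saturated ideal with no prime restriction on an inaccessible cardinal is due to Kunen \cite{Kunen}. It is obtained from a $\kappa$-Suslin tree, and its quotient has a dense subset of size $\kappa$. In Section \ref{section_subtle} we show that no restriction of the subtle ideal is of this form.

\begin{theorem}\label{theorem_subtle}
If $\kappa$ is subtle, then the subtle ideal on $\kappa$ is nowhere $\kappa$-dense.
\end{theorem}

All of the results are theorems of $\ZFC$. In Section \ref{section_questions} we list the cases that remain open.

\section{Preliminaries on saturated ideals and generic ultrapowers}\label{section_preliminaries}

Throughout, $\kappa$ is a regular uncountable cardinal. Ideals on $\kappa$ are assumed to be proper and to contain all bounded sets. We write $I^+$ for the collection of $I$-positive sets and $I^*$ for the dual filter. For $S\in I^+$ we let $I\restrict S=\{X\subseteq\kappa:X\cap S\in I\}$.

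An ideal $I$ is \emph{$\mu$-saturated} if $P(\kappa)/I$ has the $\mu$-chain condition. It is \emph{$\kappa$-dense} if $P(\kappa)/I$ has a dense subset of size at most $\kappa$. It is \emph{nowhere} $\mu$-saturated, or \emph{nowhere} $\kappa$-dense, if no restriction $I\restrict S$ has the property in question. When $I$ is $\kappa$-complete and $\omega\leq\mu\leq\kappa$, an antichain of size $\mu$ can be represented by pairwise disjoint sets. Hence $I\restrict S$ fails to be $\mu$-saturated if and only if $S$ can be partitioned into $\mu$ many $I$-positive sets.

We need the following standard facts (see \cite[Chapter 22]{Jech}).

\begin{lemma}[Solovay \cite{Solovay}]\label{lemma_ultrapower}
Suppose $J$ is a $\kappa$-complete $\kappa$-saturated ideal on $\kappa$ and $G\subseteq P(\kappa)/J$ is generic over $V$. Then the generic ultrapower is wellfounded, and so gives an elementary embedding $j:V\to M\subseteq V[G]$ with $M$ transitive. The critical point of $j$ is $\kappa$. If $J$ is normal, then $\kappa\in j(X)$ for every $X\in J^*$.
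\end{lemma}

In the situation of Lemma \ref{lemma_ultrapower}, $j$ fixes every ground model structure on an ordinal below $\kappa$, and $j(\fA)\restrict\kappa=\fA$ for every ground model structure $\fA$ on $\kappa$.

We also use the following basic properties of a forcing with the $\alpha$-chain condition, where $\alpha$ is regular and uncountable. It preserves the regularity of $\alpha$. Every name for an ordinal below $\alpha$ is forced to be less than some fixed ordinal below $\alpha$. Every name for a club subset of $\alpha$ is forced to contain some fixed ground model club.

\section{Splitting nontrivial coherent sequences}\label{section_coherent}

In this section $\kappa$ is weakly inaccessible and $\vec e$ is a coherent sequence with $\kappa\notin\Triv(\vec e)$. Clearly $\Triv(\vec e)$ is closed under subsets. It contains every bounded set, because $e_\gamma$ trivializes $\vec e$ on $\gamma$.

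\begin{lemma}\label{lemma_complete}
$\Triv(\vec e)$ is a $\kappa$-complete ideal.
\end{lemma}

\begin{proof}
Suppose $\delta<\kappa$ is an infinite cardinal and $X=\bigcup_{i<\delta}X_i$ where each $X_i\in\Triv(\vec e)$. We may assume that the $X_i$ are pairwise disjoint. Let $f_i$ trivialize $\vec e$ on $X_i$ and let $f=\bigcup_{i<\delta}f_i$. For $\alpha<\kappa$ the set
\[d_\alpha=\{\xi\in X\cap\alpha:e_\alpha(\xi)\neq f(\xi)\}\]
has finite intersection with each $X_i$, and so $|d_\alpha|\leq\delta$. Since $\kappa$ is a limit cardinal we have $\delta^+<\kappa$. For every $\alpha<\kappa$ of cofinality $\delta^+$ the set $d_\alpha$ is bounded in $\alpha$. By Fodor's lemma there is a $\gamma<\kappa$ such that $d_\alpha\subseteq\gamma$ for unboundedly many $\alpha<\kappa$. Let
\[g=(e_\gamma\restrict(X\cap\gamma))\cup(f\restrict(X\setminus\gamma)).\]
Then $g\restrict(X\cap\alpha)=^*e_\alpha\restrict(X\cap\alpha)$ for unboundedly many $\alpha$, and hence for all $\alpha$ by coherence. Thus $X\in\Triv(\vec e)$.
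\end{proof}

\begin{theorem12}
Suppose $\kappa$ is weakly inaccessible, $\vec e$ is coherent and $\kappa\notin\Triv(\vec e)$. Then $\Triv(\vec e)$ is a $\kappa$-complete, nowhere $\kappa$-saturated ideal.
\end{theorem12}

\begin{proof}
Completeness is Lemma \ref{lemma_complete}. Suppose for a contradiction that $X\notin\Triv(\vec e)$ and that $J=\Triv(\vec e)\restrict X$ is $\kappa$-saturated. Let $\B=P(\kappa)/J$.

First we observe that $\B$ adds a trivialization of $\vec e$. Let $G\subseteq\B$ be generic and let $j:V\to M$ be as in Lemma \ref{lemma_ultrapower}. For $\alpha<\kappa$ the range of $e_\alpha$ is bounded in $\kappa$, so $j(\vec e)_\alpha=j(e_\alpha)=e_\alpha$. Since $j(\vec e)$ is coherent, $j(\vec e)_\kappa\restrict\alpha=^*e_\alpha$ for all $\alpha<\kappa$. This remains true if all values of $j(\vec e)_\kappa$ that are at least $\kappa$ are replaced by $0$. Thus there is a $\B$-name $\dot b$ such that
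\begin{equation}\label{equation_b}
\Vdash_\B\ \dot b:\kappa\to\kappa\ \text{ and }\ \dot b\restrict\alpha=^*e_\alpha\text{ for all }\alpha<\kappa.
\end{equation}
Let $Z$ be the set of all $\xi\in X$ such that the trivial condition does not decide $\dot b(\xi)$.

We claim that every $Y\subseteq Z$ with $Y\in\Triv(\vec e)$ is bounded in $\kappa$. Let $f$ trivialize $\vec e$ on $Y$. By (\ref{equation_b}), it is forced that the set $\{\xi\in Y:\dot b(\xi)\neq f(\xi)\}$ has finite intersection with every $\alpha<\kappa$. Since $\kappa$ remains regular and uncountable, this set is forced to be finite. By the $\kappa$-chain condition there is a $\gamma<\kappa$ such that it is forced to be a subset of $\gamma$. So for every $\xi\in Y\setminus\gamma$ the trivial condition forces $\dot b(\xi)=f(\xi)$. As $Y\subseteq Z$, it follows that $Y\subseteq\gamma$. This proves the claim.

If $Z$ were unbounded, then we could partition it into $\kappa$ many unbounded sets. By the claim these would all be $J$-positive, contrary to the $\kappa$-saturation of $J$. Hence $Z\subseteq\gamma$ for some $\gamma<\kappa$. For $\xi\in X\setminus\gamma$ let $g(\xi)$ be the value of $\dot b(\xi)$ decided by the trivial condition. Then $g\in V$, and by (\ref{equation_b}) the function $g$ trivializes $\vec e$ on $X\setminus\gamma$. Therefore $X\in\Triv(\vec e)$, a contradiction.
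\end{proof}

\section{Splitting weakly indescribable sets}\label{section_indescribable}

In this section $1\leq n<\omega$ and $\kappa$ is weakly $\Pi^1_n$-indescribable.

\begin{lemma}[L\'evy \cite{Levy}]\label{lemma_levy}
The cardinal $\kappa$ is weakly inaccessible, $I_n(\kappa)$ is a $\kappa$-complete normal ideal, and the set of regular cardinals below $\kappa$ belongs to $I_n(\kappa)^*$.
\end{lemma}

In particular every club is in $I_n(\kappa)^*$. Directly from Definition \ref{definition_indescribable}, if $\fA$ is a structure on $\kappa$ and $\varphi$ is a $\Pi^1_n$ sentence true in $\fA$, then
\begin{equation}\label{equation_filter}
\{\alpha<\kappa:\fA\restrict\alpha\models\varphi\}\in I_n(\kappa)^*.
\end{equation}
The next lemma combines two folklore arguments.

\begin{lemma}\label{lemma_fresh}
Suppose $\B$ has the $\kappa$-chain condition and $G\subseteq\B$ is generic over $V$. If $\fA\in V[G]$ is a structure on $\kappa$ and $\fA\restrict\beta\in V$ for all $\beta<\kappa$, then $\fA\in V$.
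\end{lemma}

\begin{proof}
First let us check that $\kappa$ has the tree property. Suppose $T$ is a tree of height $\kappa$ whose levels have size less than $\kappa$, and suppose $T$ has no cofinal branch. We may assume that its underlying set is $\kappa$. The statement that the heights of the nodes in any chain are bounded is $\Pi^1_1$ over the structure on $\kappa$ given by the tree order and the graph of the height function. For club many limit ordinals $\alpha<\kappa$, the set of nodes of height less than $\alpha$ is exactly $\alpha$. The statement fails at every such $\alpha$, as witnessed by the predecessors of a node of height $\alpha$. This contradicts (\ref{equation_filter}).

Now suppose that $p\in\B$ forces $\dot\fA$ to be a counterexample to the lemma. We may assume that $p$ decides the signature of $\dot\fA$. Let $T$ be the set of all structures that are forced by some $q\leq p$ to be a proper initial segment of $\dot\fA$, ordered by restriction. Then $T$ is a tree of height $\kappa$, and its levels have size less than $\kappa$ by the chain condition. Let $\fB\in V$ be the union of a cofinal branch of $T$. Since $p$ forces $\dot\fA\neq\fB$, it forces that $\dot\fA\restrict\beta\neq\fB\restrict\beta$ for some $\beta<\kappa$. By the chain condition there is a single $\gamma<\kappa$ such that $p$ forces $\dot\fA\restrict\gamma\neq\fB\restrict\gamma$. This contradicts $\fB\restrict\gamma\in T$.
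\end{proof}

Solovay's argument for $\NS_\kappa$ passes from a stationary set $S$ to the set of points of $S$ at which $S$ does not reflect, and then uses the fact that $S$ remains stationary in the generic ultrapower. We do not have a corresponding preservation theorem for weak indescribability. Instead, we pass to the points of $S$ at which the failure of reflection has a witness of a special form. In the generic ultrapower, a witness of this form will have to lie in the ground model.

\begin{definition}\label{definition_listed}
Suppose $\kappa^{<\kappa}=\kappa$ and fix an enumeration $\vec z=\langle z_\xi:\xi<\kappa\rangle$ of all structures on ordinals below $\kappa$. A structure $\fA$ on $\alpha<\kappa$ is \emph{listed} if and only if
\[\fA\restrict\beta\in\{z_\xi:\xi<\alpha\}\quad\text{for all }\beta<\alpha.\]
For $S\subseteq\kappa\setminus\{0\}$, let $N(S)$ be the set of all $\alpha\in S$ for which there are a listed structure $\fA$ on $\alpha$ and a $\Pi^1_n$ sentence $\varphi$ such that
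\[\fA\models\varphi\quad\text{and}\quad\fA\restrict\beta\models\lnot\varphi\text{ for all }\beta\in S\cap\alpha.\]
\end{definition}

\begin{lemma}\label{lemma_positive}
Suppose $\kappa^{<\kappa}=\kappa$. If $S\in I_n(\kappa)^+$ and $0\notin S$, then $N(S)\in I_n(\kappa)^+$.
\end{lemma}

\begin{proof}
Let $\fA$ be a structure on $\kappa$ and let $\varphi$ be a $\Pi^1_n$ sentence true in $\fA$. We must find an $\alpha\in N(S)$ with $\fA\restrict\alpha\models\varphi$.

We recursively define the increasing enumeration $\langle\gamma_i:i<\kappa\rangle$ of a club $E\subseteq\kappa$. Let $\gamma_0=0$ and take suprema at limits. Once $\gamma_i$ has been defined, the set $E\cap\gamma_i$ is known, and hence so is $(\fA,E)\restrict\beta$ for every $\beta\leq\gamma_i$. Using the regularity of $\kappa$, choose $\gamma_{i+1}$ with $\gamma_i<\gamma_{i+1}<\kappa$ so that all of these structures belong to $\{z_\xi:\xi<\gamma_{i+1}\}$. Let $\fB=(\fA,E)$. By construction, $\fB\restrict\alpha$ is listed whenever $\alpha$ is a limit point of $E$.

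Let $\psi$ be a $\Pi^1_n$ sentence expressing $\varphi\land\forall\xi\,\exists\eta\,(\xi\in\eta\land E(\eta))$. Then $\fB\models\psi$, so there is a least $\alpha\in S$ with $\fB\restrict\alpha\models\psi$. This $\alpha$ is a limit point of $E$, so $\fB\restrict\alpha$ is listed. By the minimality of $\alpha$, the structure $\fB\restrict\alpha$ and the sentence $\psi$ witness that $\alpha\in N(S)$. Moreover $\fA\restrict\alpha\models\varphi$.
\end{proof}

\begin{theorem15}
Suppose $1\leq n<\omega$, $\kappa$ is weakly $\Pi^1_n$-indescribable and $\kappa^{<\kappa}=\kappa$. Then $I_n(\kappa)$ is nowhere $\kappa$-saturated.
\end{theorem15}

\begin{proof}
Suppose $S\in I_n(\kappa)^+$ and $I_n(\kappa)\restrict S$ is $\kappa$-saturated. We may assume $0\notin S$. By Lemmas \ref{lemma_levy} and \ref{lemma_positive}, $J=I_n(\kappa)\restrict N(S)$ is a normal $\kappa$-saturated ideal. Let $G\subseteq P(\kappa)/J$ be generic and let $j:V\to M$ be as in Lemma \ref{lemma_ultrapower}. Then $\kappa\in j(N(S))$ and $j(S)\cap\kappa=S$. So there are a structure $\fA\in M$ on $\kappa$, listed with respect to $j(\vec z)$, and a $\Pi^1_n$ sentence $\varphi$ such that
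\begin{equation}\label{equation_in_M}
(\fA\models\varphi)^M\quad\text{and}\quad(\fA\restrict\beta\models\lnot\varphi)^M\text{ for all }\beta\in S.
\end{equation}
For $\xi<\kappa$ we have $j(\vec z)_\xi=j(z_\xi)=z_\xi$. Since $\fA$ is listed, all of its proper initial segments lie in $V$. Hence $\fA\in V$ by Lemma \ref{lemma_fresh}.

Next we show that $\fA\models\varphi$ holds in $V$. Write $\lnot\varphi$ in the form $\exists\vec Y\,\theta(\vec Y)$, where $\vec Y$ is a finite tuple of relation variables and $\theta$ is $\Pi^1_{n-1}$ (first-order, if $n=1$). Suppose that in $V$ there are relations $\vec R$ on $\kappa$ with $(\fA,\vec R)\models\theta$. By (\ref{equation_filter}), the set
\[X=\{\alpha<\kappa:(\fA,\vec R)\restrict\alpha\models\theta\}\]
is in $J^*$, and so $\kappa\in j(X)$. Since $j((\fA,\vec R))\restrict\kappa=(\fA,\vec R)$, this means that $(\fA,\vec R)\models\theta$ holds in $M$, contrary to (\ref{equation_in_M}).

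Thus $\fA\models\varphi$ holds in $V$. Since $S\in I_n(\kappa)^+$, there is a $\beta\in S$ such that $\fA\restrict\beta\models\varphi$ holds in $V$. But $j(\fA\restrict\beta)=\fA\restrict\beta$, so by elementarity $\fA\restrict\beta\models\varphi$ holds in $M$. This contradicts (\ref{equation_in_M}).
\end{proof}

When $n=1$ we can take the witnesses to be stationary sets. This idea underlies Sun's characterization of the weakly compact filter by $1$-clubs \cite{Sun}, and the first half of the next proof uses his argument. No assumption on cardinal arithmetic is needed.

\begin{theorem16}
Suppose $\kappa$ is weakly $\Pi^1_1$-indescribable. For every infinite cardinal $\mu<\kappa$, every weakly $\Pi^1_1$-indescribable subset of $\kappa$ can be partitioned into $\mu$ many such sets.
\end{theorem16}

\begin{proof}
Suppose $S\in I_1(\kappa)^+$ and $I_1(\kappa)\restrict S$ is $\mu$-saturated. By Lemma \ref{lemma_levy} we may assume that $S$ consists of regular cardinals greater than $\mu$. Since stationarity is a $\Pi^1_1$ property,
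\begin{equation}\label{equation_reflection}
\text{if $D\subseteq\kappa$ is stationary, then $D\cap\alpha$ is stationary in $\alpha$ for some $\alpha\in S$.}
\end{equation}
Let $N$ be the set of all $\beta\in S$ for which there is a stationary $C_\beta\subseteq\beta$ such that $C_\beta\cap\alpha$ is nonstationary in $\alpha$ for all $\alpha\in S\cap\beta$.

We claim that $N\in I_1(\kappa)^+$. Suppose $\fA$ is a structure on $\kappa$ and $\varphi$ is a $\Pi^1_1$ sentence true in $\fA$. The set $D=\{\alpha<\kappa:\fA\restrict\alpha\models\varphi\}$ is stationary by (\ref{equation_filter}). By (\ref{equation_reflection}) there is a least $\beta\in S$ such that $D\cap\beta$ is stationary in $\beta$, and then $D\cap\beta$ witnesses that $\beta\in N$. If $\fA\restrict\beta$ satisfied the $\Sigma^1_1$ sentence $\lnot\varphi$, then by fixing witnessing relations and taking elementary substructures we would obtain a club in $\beta$ disjoint from $D$. Hence $\fA\restrict\beta\models\varphi$, which proves the claim.

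Fix a sequence $\vec C=\langle C_\beta:\beta\in N\rangle$ of witnesses and let $\B=P(\kappa)/(I_1(\kappa)\restrict N)$, which has the $\mu$-chain condition. Let $\dot C$ be a $\B$-name for $j(\vec C)_\kappa$, where $j:V\to M$ is the generic embedding. It is forced that, in $M$, the set $\dot C$ is stationary in $\kappa$ and $\dot C\cap\alpha$ is nonstationary in $\alpha$ for all $\alpha\in S$. Let
\[C'=\{\xi<\kappa:\text{some condition in $\B$ forces }\xi\in\dot C\}.\]
Every ground model club $E\subseteq\kappa$ belongs to $M$, as $E=j(E)\cap\kappa$, and is therefore forced to meet $\dot C$. So $C'$ is stationary. By (\ref{equation_reflection}) there is an $\alpha\in S$ such that $C'\cap\alpha$ is stationary in $\alpha$. On the other hand, it is forced that some club in $\alpha$ is disjoint from $\dot C$. Since $\alpha>\mu$ is regular, there is a single ground model club in $\alpha$ that is forced to be disjoint from $\dot C$. This club is disjoint from $C'$, a contradiction.
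\end{proof}

\section{The density of the subtle ideal}\label{section_subtle}

A \emph{list} on $S\subseteq\kappa$ is a sequence $\vec A=\langle A_\alpha:\alpha\in S\rangle$ with $A_\alpha\subseteq\alpha$. Recall that $S$ is \emph{subtle in $\kappa$} if and only if for every list $\vec A$ on $S$ and every club $C\subseteq\kappa$ there are $\alpha<\beta$ in $S\cap C$ with $A_\alpha=A_\beta\cap\alpha$. In this section $\kappa$ is subtle, and hence inaccessible, and $I$ denotes the collection of subsets of $\kappa$ that are not subtle. Baumgartner \cite{Baumgartner} proved that $I$ is a $\kappa$-complete normal ideal and that the set of regular cardinals below $\kappa$ is in $I^*$. The next lemma is also his.

\begin{lemma}[Baumgartner \cite{Baumgartner}]\label{lemma_nonreflecting}
Suppose $S\in I^+$ consists of regular uncountable cardinals. Then $N=\{\beta\in S:S\cap\beta\text{ is not subtle in }\beta\}$ is in $I^+$.
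\end{lemma}

\begin{proof}
Suppose a list $\vec A$ on $N$ and a club $C$ witness that $N\in I$. Extend $\vec A$ arbitrarily to $S$, and let $\acc(C)$ be the set of limit points of $C$ below $\kappa$. Since $S\setminus N\in I^+$, there is a least $\beta\in(S\setminus N)\cap\acc(C)$. Then $\acc(C)\cap\beta$ is club in $\beta$ and $S\cap\acc(C)\cap\beta\subseteq N$. Hence $\vec A\restrict\beta$ and $\acc(C)\cap\beta$ witness that $S\cap\beta$ is not subtle in $\beta$. This contradicts $\beta\notin N$.
\end{proof}

Now suppose that $I\restrict S$ is $\kappa$-dense. Fix $I$-positive sets $D_\zeta\subseteq S$, for $\zeta<\kappa$, such that for every $I$-positive $B\subseteq S$ there is a $\zeta$ with $D_\zeta\setminus B\in I$. For $\beta\in S$ let
\[t_\beta=\{\zeta<\beta:\beta\in D_\zeta\}.\]
For $\alpha,\beta\in S$ write $\alpha\lhd\beta$ if and only if $\alpha<\beta$ and $t_\alpha=t_\beta\cap\alpha$.

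\begin{lemma}\label{lemma_determined}
For every list $\vec A$ on $S$ there is a set $N_{\vec A}\in I$ such that $A_\alpha=A_\beta\cap\alpha$ whenever $\alpha,\beta\in S\setminus N_{\vec A}$ and $\alpha\lhd\beta$.
\end{lemma}

\begin{proof}
For $\xi<\kappa$ let $B_\xi=\{\beta\in S:\xi\in A_\beta\}$. Let $K_\xi$ be the set of all $\zeta<\kappa$ such that one of the sets $D_\zeta\cap B_\xi$ and $D_\zeta\setminus B_\xi$ is in $I$. For $\zeta\in K_\xi$, denote the one that is in $I$ by $N_{\xi,\zeta}$.

We claim that $O_\xi=\{\beta\in S:t_\beta\cap K_\xi=\emptyset\}$ is in $I$. Otherwise one of $O_\xi\cap B_\xi$ and $O_\xi\setminus B_\xi$ is positive, and so contains some $D_\zeta$ modulo $I$. Then $\zeta\in K_\xi$, and there is a $\beta\in D_\zeta\cap O_\xi$ above $\zeta$. But then $\zeta\in t_\beta\cap K_\xi$, which is impossible.

Let $N_{\vec A}$ be the set of all $\beta\in S$ such that either $\beta\in O_\xi$ for some $\xi<\beta$, or $\beta\in N_{\xi,\zeta}$ for some $\xi,\zeta<\beta$ with $\zeta\in K_\xi$. By normality $N_{\vec A}\in I$. Suppose $\alpha,\beta\in S\setminus N_{\vec A}$, $\alpha\lhd\beta$ and $\xi<\alpha$. Since $\alpha\notin O_\xi$, there is a $\zeta\in t_\alpha\cap K_\xi$, and $\zeta\in t_\beta$ as well. Thus both $\alpha$ and $\beta$ belong to $D_\zeta\setminus N_{\xi,\zeta}$, which is either contained in $B_\xi$ or disjoint from it. Hence $\xi\in A_\alpha$ if and only if $\xi\in A_\beta$.
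\end{proof}

\begin{theorem17}
If $\kappa$ is subtle, then the subtle ideal on $\kappa$ is nowhere $\kappa$-dense.
\end{theorem17}

\begin{proof}
Suppose $I\restrict S$ is $\kappa$-dense. This property passes to positive subsets of $S$. So by Lemma \ref{lemma_nonreflecting} we may assume that every $\beta\in S$ is a regular uncountable cardinal and that $S\cap\beta$ is not subtle in $\beta$. For $\beta\in S$ fix a club $C^\beta\subseteq\beta$ and a list $\langle L^\beta_\alpha:\alpha\in S\cap\beta\rangle$ witnessing this. Define $t_\beta$ and $\lhd$ as above.

Using G\"odel's pairing function, code $\langle L^\beta_\alpha:\alpha\in S\cap\beta\rangle$ by a subset of $\beta$. Apply Lemma \ref{lemma_determined} to the list of these codes and to the list $\langle C^\beta:\beta\in S\rangle$. We obtain a set $S_0\subseteq S$ with $S\setminus S_0\in I$ such that for all $\alpha\lhd\beta$ in $S_0$,
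\begin{equation}\label{equation_coherence}
C^\alpha=C^\beta\cap\alpha\quad\text{and}\quad L^\alpha_\eta=L^\beta_\eta\text{ for all }\eta\in S\cap\alpha.
\end{equation}
Notice that in this situation $\alpha\in C^\beta$, because $C^\alpha$ is unbounded in $\alpha$.

For $\alpha\in S_0$ let $P_\alpha=\{\beta\in S_0:\alpha\lhd\beta\}$, and let $B=\{\alpha\in S_0:P_\alpha\in I\}$. We claim that $B\in I$. Otherwise, by normality, the set
\[B'=\{\beta\in B:\beta\notin P_\alpha\text{ for all }\alpha\in B\cap\beta\}\]
is subtle. Applying subtlety to the list $\langle t_\beta:\beta\in B'\rangle$ gives $\alpha\lhd\beta$ in $B'$, so $\beta\in P_\alpha$, contrary to the definition of $B'$. Let $S_1=S_0\setminus B$.

Since $\kappa$ is inaccessible and $I$ is $\kappa$-complete, for each $\alpha\in S_1$ we may choose $A_\alpha\subseteq\alpha$ such that
\[Q_\alpha=\{\beta\in P_\alpha:L^\beta_\alpha=A_\alpha\}\in I^+.\]
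Let $A_\alpha=\emptyset$ for $\alpha\in S\setminus S_1$, and let $S_2=S_1\setminus N_{\vec A}$, with $N_{\vec A}$ as in Lemma \ref{lemma_determined}. Then $S\setminus S_2\in I$, so we may successively choose
\[\alpha\in S_2,\qquad\beta\in Q_\alpha\cap S_2,\qquad\gamma\in Q_\beta.\]
We have $\alpha\lhd\beta\lhd\gamma$, and all three ordinals are in $S_0$. By (\ref{equation_coherence}), $\beta\in C^\gamma$ and $\alpha\in C^\beta\subseteq C^\gamma$. Furthermore,
\[L^\gamma_\alpha=L^\beta_\alpha=A_\alpha=A_\beta\cap\alpha=L^\gamma_\beta\cap\alpha.\]
Here the first equality is (\ref{equation_coherence}), the second and fourth hold because $\beta\in Q_\alpha$ and $\gamma\in Q_\beta$, and the third is Lemma \ref{lemma_determined}. This contradicts the choice of $C^\gamma$ and $\langle L^\gamma_\eta:\eta\in S\cap\gamma\rangle$.
\end{proof}

\section{Application: on a question of Po\'or and Zhang}\label{section_application}

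Suppose $\Phi$ is an automorphism of $P(\kappa)/\fin$. We say that $f:X\to\kappa$ \emph{induces $\Phi$ on $X$} if $\Phi([Y])=[f[Y]]$ for all $Y\subseteq X$. Such an $f$ is finite-to-one, because $\Phi$ sends nonzero elements to nonzero elements. In fact $f$ is injective on a cofinite subset of $X$, since otherwise two disjoint infinite sets would have the same image. So our definition of triviality agrees with the usual one in terms of injections defined on cofinite sets.

The passage from locally trivial automorphisms to coherent families of functions is standard, and goes back at least to \cite{Velickovic}. We include the proof of the version that we need.

\begin{lemma}\label{lemma_translation}
If $[\kappa]^{<\kappa}\subseteq T(\Phi)$, then $T(\Phi)=\Triv(\vec e)$ for some coherent sequence $\vec e$.
\end{lemma}

\begin{proof}
First we show that if $f$ and $g$ both induce $\Phi$ on a set $X$, then $f=^*g$. Suppose not. Since $f$ and $g$ are finite-to-one, we can recursively choose $\xi_m\in X$ for $m<\omega$ such that $f(\xi_m)\neq g(\xi_m)$ and neither of these values belongs to $\{f(\xi_k),g(\xi_k):k<m\}$. For $Y=\{\xi_m:m<\omega\}$ the sets $f[Y]$ and $g[Y]$ are infinite and disjoint, although both represent $\Phi([Y])$. This is a contradiction.

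For each $\alpha<\kappa$ choose $e_\alpha:\alpha\to\kappa$ inducing $\Phi$ on $\alpha$. By the previous paragraph, $\vec e$ is coherent, and any function that induces $\Phi$ on a set $X$ trivializes $\vec e$ on $X$. Hence $T(\Phi)\subseteq\Triv(\vec e)$.

Conversely, suppose $f$ trivializes $\vec e$ on $X$, and let $Y\subseteq X$. Then
\[\Phi([Y\cap\alpha])=[f[Y\cap\alpha]]\quad\text{for all }\alpha<\kappa.\]
If $\langle W_\alpha:\alpha<\kappa\rangle$ is any $\subseteq$-increasing sequence of subsets of $\kappa$ with union $W$, then every countable subset of $W$ is contained in some $W_\alpha$, and so $[W]$ is the supremum of $\{[W_\alpha]:\alpha<\kappa\}$ in $P(\kappa)/\fin$. Since $\Phi$ preserves suprema,
\[\Phi([Y])=\sup_{\alpha<\kappa}\Phi([Y\cap\alpha])=\sup_{\alpha<\kappa}[f[Y\cap\alpha]]=[f[Y]].\]
Thus $f$ induces $\Phi$ on $X$.
\end{proof}

\begin{theorem13}
Suppose $\kappa$ is weakly inaccessible and $\Phi$ is an automorphism of $P(\kappa)/\fin$ with $[\kappa]^{<\kappa}\subseteq T(\Phi)$. Every set on which $\Phi$ is nontrivial can be partitioned into $\kappa$ many sets on each of which $\Phi$ is nontrivial. In particular, $T(\Phi)$ is not a prime ideal.
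\end{theorem13}

\begin{proof}
If $\kappa\in T(\Phi)$, then $T(\Phi)=P(\kappa)$ and there is nothing to prove. Otherwise, by Lemma \ref{lemma_translation} and Theorem \ref{theorem_coherent}, $T(\Phi)$ is a $\kappa$-complete, nowhere $\kappa$-saturated ideal.
\end{proof}

\section{Questions}\label{section_questions}

\subsection{Automorphisms}

The proof of Theorem \ref{theorem_coherent} uses the $\kappa$-chain condition to bound the finitely many points at which the generic trivialization differs from a ground model one. The $\kappa^+$-chain condition does not provide such a bound.

\begin{question}
Is it consistent that $\kappa$ is inaccessible, $[\kappa]^{<\kappa}\subseteq T(\Phi)$ and $T(\Phi)$ is a proper $\kappa^+$-saturated ideal?
\end{question}

\subsection{Weak indescribability}

In Theorem \ref{theorem_indescribable}, the hypothesis $\kappa^{<\kappa}=\kappa$ is used only to obtain the enumeration in Definition \ref{definition_listed}. What remains of Cody's question is the following.

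\begin{question}
Suppose $\kappa$ is weakly $\Pi^1_n$-indescribable and $2^{<\kappa}>\kappa$. Must $I_n(\kappa)$ be nowhere $\kappa$-saturated?
\end{question}

By Theorem \ref{theorem_mu}, in a counterexample with $n=1$ the quotient algebra would have antichains of every size less than $\kappa$ below every condition.

\subsection{Subtlety}

\begin{question}
Can every subtle subset of $\kappa$ be partitioned into $\kappa$ many subtle sets?
\end{question}

By Theorem \ref{theorem_subtle}, in a counterexample the quotient algebra would have the $\kappa$-chain condition but would have no dense subset of size $\kappa$ below any condition.

\end{document}
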